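\documentclass[11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\e}{\varepsilon}
\newcommand{\nor}[2]{\|#1\|_{#2}}
\newcommand{\ls}{\limsup_{n\to\infty}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}

\title{A short proof of stabilization and control for the critical Klein-Gordon equation on a 3-D compact manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
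We give a short proof of C. Laurent's theorems on the control and stabilization of high frequency data for the defocusing quintic Klein-Gordon equation on a compact 3-D manifold. In place of the profile decomposition, we use a virial identity to show that, along a sequence of solutions, the nonlinear term is small away from a finite set of space-time points. Almost every ray issued from a given point reaches the control region without meeting this set, and this rules out concentration. Apart from the local Cauchy theory, only linear results are quoted.
\end{abstract}

\noindent\textbf{AMS subject classifications.} 93B05, 93D15, 35L70.

\tableofcontents

\section*{Introduction}

Let $M$ be a smooth compact Riemannian manifold of dimension $3$ without boundary, and let $\Box=\partial_t^2-\Delta$. We want to steer the solutions of
\begin{equation}\label{control}
\Box u+u+|u|^4u=g
\end{equation}
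by a force $g$ acting in an open set $\omega\subset M$. The state $u[t]=(u(t),\partial_tu(t))$ lies in $\E=H^1(M)\times L^2(M)$ and has energy
\[
E(u)(t)=\int_M\frac12\left(|\partial_tu|^2+|\nabla u|^2+|u|^2\right)+\frac16|u|^6 .
\]

For subcritical powers, this question was solved by Dehman, Lebeau and Zuazua \cite{DLZ}; see \cite{JL,LL} for later developments. At the critical power, a sequence of solutions that tends weakly to zero can concentrate at a point, and it then ceases to behave linearly \cite{G}. Dehman and G\'erard \cite{DG} overcame this on $\R^3$ with the profile decomposition of Bahouri and G\'erard \cite{BG}. Aloui, Ibrahim and Nakanishi \cite{AIN} used Morawetz estimates instead, for a damping near infinity in $\R^d$. Compact manifolds were treated by Laurent \cite{L}, under the following geometric hypothesis.

\begin{definition}
For $x,y\in M$ and $s>0$, let $F_{x,y,s}=\{\xi\in S^*_xM:\exp_x(s\xi)=y\}$. The time $T_{focus}\in(0,+\infty]$ is the infimum of the $s>0$ for which some $F_{x,y,s}$ has positive surface measure.
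\end{definition}

\begin{assumption}[Geometric control before refocusing]\label{hyp}
There is $T_0<T_{focus}$ such that each unit speed geodesic lies in $\omega$ at some time of $[0,T_0)$.
\end{assumption}

Write $\E_{-1}=L^2(M)\times H^{-1}(M)$. Our purpose is to reprove the two main results of \cite{L}.

\begin{theorem}[Laurent]\label{thmcontrol}
Suppose that Assumption \ref{hyp} holds, and let $R_0>0$. There are $T,\delta>0$ with the following property. If $U_0,U_1\in\E$ satisfy
\[
\nor{U_j}{\E}\le R_0,\qquad \nor{U_j}{\E_{-1}}\le\delta\qquad(j=0,1),
\]
then for some $g\in L^\infty([0,T],L^2)$ supported in $[0,T]\times\omega$, the strong solution of \eqref{control} with $u[0]=U_0$ exists on $[0,T]$, is unique, and satisfies $u[T]=U_1$.
\end{theorem}

As in \cite{L}, most of the work is done by a feedback, which leads to the damped equation
\begin{equation}\label{damped}
\Box u+u+|u|^4u+a(x)^2\partial_tu=0 .
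\end{equation}
Here $a$ is any bounded measurable real function (it is smooth in \cite{L}).

\begin{theorem}[Laurent]\label{thmstab}
Suppose that Assumption \ref{hyp} holds and that $\inf_\omega a>0$, and let $R_0>0$. There are $C,\gamma,\delta>0$ such that, whenever $\nor{u[0]}{\E}\le R_0$ and $\nor{u[0]}{\E_{-1}}\le\delta$, the strong solution of \eqref{damped} satisfies
\[
E(u)(t)\le Ce^{-\gamma t}E(u)(0)\qquad\text{for all }t\ge0 .
\]
\end{theorem}

The only earlier proof that we know is that of \cite{L}. It builds a linear and a nonlinear profile decomposition on $M$. Each profile is followed through its focus by means of Ibrahim's description of concentrating waves \cite{I} and the large data scattering theory on $\R^3$. This yields a Strichartz bound in terms of the energy and a decomposition of the limit energy density, and microlocal defect measures then eliminate the profiles.

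We use none of these tools. It turns out that one need not know what happens at a concentration point, provided there are few such points. This is the content of the next result, which requires no geometric hypothesis.

\begin{theorem}\label{thmfinite}
Let $(u_n)$ be strong solutions of \eqref{damped} on a compact interval $I$, with uniformly bounded energy. Along a subsequence, the following statements hold.
\begin{enumerate}
\item[(i)] There are a finite set $S_0\subset I\times M$ and a constant $C_0$ such that
\[
\ls\nor{u_n}{L^4L^{12}(K)}\le C_0\qquad\text{for every compact }K\subset(I\times M)\setminus S_0 .
\]
\item[(ii)] If $u_n\to0$ in $C(I,L^2)$, then for each $\e>0$ there is a finite set $S_\e\subset I\times M$ such that
\[
\ls\nor{\,|u_n|^5}{L^1L^2(K)}\le\e\qquad\text{for every compact }K\subset(I\times M)\setminus S_\e .
\]
\end{enumerate}
\end{theorem}

Let us explain why this is true and why it suffices. At a given time, the limit of the energy densities gives little mass to a small punctured ball. By a virial identity, the energy located at the center must leave at the speed of light, and then almost none of it can be potential energy. So the points of sizeable $L^6$ concentration are isolated in space-time, and hence finite in number.

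Now consider a sequence on which the damping has asymptotically no effect. It carries almost no energy along the rays that reach $\omega$ without meeting $S_\e$. Since $T_0<T_{focus}$, the remaining rays through a given point form a set of directions of measure zero. A free wave with so few directions cannot concentrate in $L^6$, and the problem becomes linear.

Several ingredients are borrowed. The multiplier in Lemma \ref{lmvirial} is the dilation multiplier of Morawetz, used in the way of Shatah and Struwe \cite{SS1,SS2}; see also \cite{BS}, and \cite{IM} for variable metrics. A virial identity is combined with the atoms of a limit measure in \cite{DKM}, for another purpose. Lemma \ref{lmlions} is a form of the concentration-compactness lemma of Lions \cite{Lions}. G\'erard \cite{G} discovered that linearizability is decided by the $L^6$ norm of the free wave, and that a null set of directions cannot produce concentration. The link with the sets $F_{x,y,s}$ comes from \cite{I,L}. The general scheme, damping followed by local control, is that of \cite{DLZ,DG,L}. Our contribution is Theorem \ref{thmfinite} and its use in Lemma \ref{lmfree}.

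Section 1 collects the quoted results and three short lemmas. In Section 2 we prove Theorem \ref{thmfinite} and deduce from it global existence and the weak continuity of the flow at zero. Theorems \ref{thmstab} and \ref{thmcontrol} are proved in Section 3.

\subsection{Notation}

Functions may be real or complex valued. We put $P=\Box+1$ and $\Lambda=(1-\Delta)^{1/2}$, we write $d$ for the distance on $M$, and we identify vectors with covectors. For $K\subset I\times M$, we set $\nor{u}{L^pL^q(K)}=\nor{1_Ku}{L^p(I,L^q(M))}$. H\"older's inequality gives
\begin{equation}\label{holder}
\nor{\,|u|^5}{L^1L^2(K)}=\nor{u}{L^5L^{10}(K)}^5\le\nor{u}{L^\infty L^6(K)}\nor{u}{L^4L^{12}(K)}^4 .
\end{equation}
A \emph{strong solution} on $I$ is a solution with $u[\cdot]\in C(I,\E)$ and $u\in L^5_{loc}(I,L^{10})$. The letter $R$ denotes a bound for the energy of the solutions under study. Constants $C$ may depend on $M$, $\omega$, $a$, $R$ and the length of the time interval.

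\section{Preliminaries}

\subsection{Linear estimates}

Besides finite speed of propagation and the basic pseudodifferential calculus, we quote three classical results.

\begin{prop}[Strichartz estimates \cite{K}]
For a bounded interval $I$ and $t_0\in I$,
\begin{equation}\label{strichartz}
\nor{w[\cdot]}{L^\infty(I,\E)}+\nor{w}{L^4(I,L^{12})}+\nor{w}{L^5(I,L^{10})}\le C\left(\nor{w[t_0]}{\E}+\nor{Pw}{L^1(I,L^2)}\right).
\end{equation}
\end{prop}

\begin{prop}[Egorov's theorem {\cite[Chapter VIII]{T}}]\label{egorov}
Let $B$ be a classical pseudodifferential operator of order $0$ with principal symbol $b\in C^\infty(S^*M)$, and let $G_s$ be the geodesic flow. For $s$ in a bounded interval, the operators $e^{-is\Lambda}Be^{is\Lambda}$ form a bounded family of pseudodifferential operators of order $0$, with principal symbols $b\circ G_{-s}$.
\end{prop}

Under Assumption \ref{hyp}, the compactness of $S^*M$ provides an open set $\omega'\Subset\omega$ that satisfies the assumption with the same $T_0$. We fix $\varphi\in C_0^\infty(\omega)$ with $0\le\varphi\le1$ and $\varphi=1$ on $\omega'$.

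\begin{prop}[Linear observability and control \cite{RT,BLR}]\label{propblr}
Every finite energy solution of $Pv=0$ satisfies
\[
\nor{v[0]}{\E}\le C\nor{\varphi\partial_tv}{L^2([0,T_0]\times M)} .
\]
Moreover, there is a bounded linear map $\mathcal G:\E\to C([0,T_0],L^2)$, whose values are supported in $[0,T_0]\times\supp\varphi$, such that $Pw=\mathcal GU$ and $w[0]=U$ imply $w[T_0]=0$.
\end{prop}

For $J=[\tau,\tau+T_0]$, Duhamel's formula turns this into two estimates with source terms:
\begin{align}
\nor{w[\tau]}{\E}&\le C\left(\nor{\varphi\partial_tw}{L^2(J\times M)}+\nor{Pw}{L^1(J,L^2)}\right),\label{obs}\\
\nor{y(\tau)}{L^2}&\le C\left(\nor{\varphi y}{L^2(J\times M)}+\nor{(\partial_t\pm i\Lambda)y}{L^1(J,L^2)}\right).\label{obshalf}
\end{align}
For the second one, apply the proposition to $v=\Lambda^{-1}e^{\mp it\Lambda}y(\tau)$.

\subsection{Local existence}

The usual contraction argument based on \eqref{strichartz} (see \cite{SS2}) gives local existence and uniqueness of strong solutions of \eqref{damped}, and of \eqref{control} for $g\in L^1L^2$. Solutions of \eqref{damped} satisfy
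\begin{equation}\label{energy}
E(u)(t_1)-E(u)(t_2)=\int_{t_1}^{t_2}\!\!\int_M|a\partial_tu|^2 .
\end{equation}
A solution on $[0,t_*)$, with $t_*<\infty$, extends beyond $t_*$ if it belongs to $L^5([0,t_*),L^{10})$.

We say that a compact set $D\subset I\times M$ is \emph{determined at time $t_1\in I$} if, together with any point $(t,x)$, it contains all $(s,y)$ such that $s$ lies between $t_1$ and $t$ and $d(x,y)\le|t-s|$.

\begin{lemma}\label{lmlocal}
There are $\e_0,C>0$ such that, for any such $D$ and any strong solution of \eqref{damped} on $I$ with energy at most $R$,
\[
\nor{u}{L^\infty L^6(D)}\le\e_0\quad\Longrightarrow\quad\nor{u}{L^4L^{12}(D)}\le C .
\]
\end{lemma}

\begin{proof}
Let $D_s=D\cap\{|t-t_1|\le s\}$ and $y(s)=\nor{u}{L^4L^{12}(D_s)}$. By \eqref{strichartz}, $y$ is finite, and it is continuous with $y(0)=0$. By finite speed of propagation, $u$ coincides on $D_s$ with the solution of
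\[
Pw=-a^2\partial_tu-1_{D_s}|u|^4u,\qquad w[t_1]=u[t_1].
\]
So \eqref{strichartz} and \eqref{holder} give $y\le C_1(1+\e_0y^4)$. If $\e_0(2C_1)^4<1$, then $y$ never reaches $2C_1$.
\end{proof}

\subsection{Two variants of the Sobolev inequality}

\begin{lemma}\label{lmlions}
Let $(w_n)$ be bounded in $C(I,H^1)$ and tend to $0$ in $C(I,L^2)$, and let $K\subset I\times M$ be compact. Suppose that each point of $K$ has a neighborhood $W$ in $I\times M$ with $\ls\nor{w_n}{L^\infty L^6(W)}\le\e$. Then
\[
\ls\nor{w_n}{L^\infty L^6(K)}\le C\e^{2/3},
\]
where $C$ depends only on $M$ and on the $H^1$ bound.
\end{lemma}

\begin{proof}
By compactness, there are finitely many such sets $W$ and a small $\ell>0$ such that, for each $(t,x)\in K$, one of them contains $\{t\}\times B(x,\ell)$. Cover the slice $K_t=\{x:(t,x)\in K\}$ by balls $B_i$ of radius $\ell$, centered in $K_t$, with overlap bounded in terms of $M$. The Sobolev inequality in each ball gives
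\[
\int_{K_t}|w_n|^6\le\max_i\nor{w_n}{L^6(B_i)}^4\sum_i\nor{w_n}{L^6(B_i)}^2\le C\max_W\nor{w_n}{L^\infty L^6(W)}^4\left(\nor{\nabla w_n}{L^2}^2+\ell^{-2}\nor{w_n}{L^2}^2\right)
\]
for almost every $t$. Now let $n\to\infty$.
\end{proof}

\begin{lemma}\label{lmcone}
Suppose that $|m|\le1$ on $\R^3$ and that $m$ vanishes outside the cone over a subset of $S^2$ of measure at most $\e^3$. Then $\nor{m(D)f}{L^6(\R^3)}\le C\e\nor{\nabla f}{L^2(\R^3)}$.
\end{lemma}

\begin{proof}
Let $f_j$, $j\in\mathbb Z$, be the Littlewood-Paley pieces of $f$. The Fourier transform of $m(D)f_j$ vanishes outside a set of volume $C\e^32^{3j}$. By the Hausdorff-Young and H\"older inequalities, $\nor{m(D)f_j}{L^6}\le C\e2^j\nor{f_j}{L^2}$. Conclude with the Littlewood-Paley inequality $\nor{k}{L^6}^2\le C\sum_j\nor{k_j}{L^6}^2$, applied to $k=m(D)f$.
\end{proof}

\section{Concentration points}

\subsection{A virial estimate}

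Let $u$ be a strong solution of \eqref{damped} on $I$ with energy at most $R$. In this subsection we only use that
\[
\Box u+|u|^4u=h,\qquad\nor{u[t]}{\E}+\nor{h(t)}{L^2}\le C,
\]
a property that is invariant under time reversal. Set $e=\frac12|\partial_tu|^2+\frac12|\nabla u|^2+\frac16|u|^6$. For a real Lipschitz function $\phi(t,x)$,
\begin{equation}\label{localenergy}
\frac d{dt}\int\phi e=\int(\partial_t\phi)e-\re\int\partial_t\bar u\,\nabla u\cdot\nabla\phi+\re\int\phi h\,\partial_t\bar u .
\end{equation}
This identity and \eqref{virial} below are valid for strong solutions. Indeed, $\Box u\in L^1L^2$, so the terms coming from $\Box u$ are justified by smooth approximation of a linear problem. Those coming from $|u|^4u$ are justified by the chain rule $\partial|u|^6=6|u|^4\re(\bar u\,\partial u)\in L^1(I\times M)$.

Fix $(t_0,x_0)\in I\times M$ and let $r=d(\cdot,x_0)$. Fix $\tau_0\le1$ such that $4\tau_0$ is less than the injectivity radius. For $0<\sigma<\sigma'\le4\tau_0$ and $t\in I$, we have
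\begin{equation}\label{annulus}
\int_{\sigma+|t-t_0|<r<\sigma'-|t-t_0|}e(t)\le\int_{\sigma<r<\sigma'}e(t_0)+C|t-t_0| .
\end{equation}
To see this, take $\phi=\beta(\min(r-\sigma,\sigma'-r)-|t-t_0|)$ in \eqref{localenergy}, with $\beta$ nondecreasing and tending to $1_{(0,\infty)}$, and use $|\partial_tu||\nabla u|\le e$.

The next lemma says that an almost empty annulus at time $t_0$ forces the potential energy to be small a little earlier and a little later, however much energy the annulus encloses.

\begin{lemma}\label{lmvirial}
Let $0<\sigma\le\tau\le\tau_0$ and $\theta=\int_{\sigma<r<4\tau}e(t_0)$. If $t_1\in I$ and $|t_1-t_0|=\tau$, then
\[
\int_{r\le2\tau}|u(t_1)|^6\le C\kappa,\qquad\text{where }\kappa=(\theta+\tau)^{1/6}+\frac\sigma\tau .
\]
\end{lemma}

\begin{proof}
We may assume that $t_0=0$ and $t_1=\tau$. Since $\theta\le R$, we have $(\theta+\tau)^p\le C\kappa$ for every fixed $p\ge1/6$. Let $\chi=\chi_0(r/\tau)$ be a smooth cutoff with values in $[0,1]$, equal to $1$ for $r\le2\tau$ and to $0$ for $r\ge3\tau$. Let $A=\{2\tau<r<3\tau\}$. We shall often use the H\"older bound
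\begin{equation}\label{ball}
\nor{u}{L^2(\Omega)}\le C\rho\nor{u}{L^6(\Omega)}\qquad\text{for }\Omega\subset\{r\le\rho\}.
\end{equation}
Together with \eqref{annulus}, it gives
\begin{equation}\label{onA}
\int_A\left(e(t)+\tau^{-2}|u(t)|^2\right)\le C\kappa\qquad\text{for }0\le t\le\tau .
\end{equation}
Consider the vector field $Y=\chi r\nabla r$ and the quantity
\[
V(t)=-\re\int\partial_t\bar u\,(Y\cdot\nabla u+\chi u).
\]

\emph{Growth of $V$.} Integration by parts yields
\begin{equation}\label{virial}
\begin{aligned}
V'={}&\int\left(\tfrac12\dv Y-\chi\right)\left(|\partial_tu|^2-|\nabla u|^2\right)+\re\,\nabla Y(\nabla u,\nabla\bar u)+\left(\chi-\tfrac16\dv Y\right)|u|^6\\
&+\re\int\bar u\,\nabla\chi\cdot\nabla u-\bar h\,(Y\cdot\nabla u+\chi u).
\end{aligned}
\end{equation}
The Hessian of $r^2/2$ is $\mathrm{Id}+O(r^2)$. Hence $\nabla Y=\chi\,\mathrm{Id}$ and $\dv Y=3\chi$, up to errors $O(\tau^2+1_A)$. By \eqref{ball}, the term containing $h$ is $O(\tau)$. Using \eqref{onA}, we obtain
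\[
V'(t)=\frac12\int\chi\left(|\partial_tu|^2+|\nabla u|^2+|u|^6\right)+O(\kappa)\ge\int\chi e(t)-C\kappa .
\]
By \eqref{localenergy} and \eqref{onA}, we also have $|\frac d{dt}\int\chi e|\le C\kappa/\tau$. Therefore
\begin{equation}\label{lower}
V(\tau)-V(0)\ge\tau\int\chi e(\tau)-C\tau\kappa .
\end{equation}

\emph{The value at time $0$.} Treating $\{r\le\sigma\}$ and $\{\sigma<r<3\tau\}$ separately with \eqref{ball}, we get
\begin{equation}\label{initial}
|V(0)|\le C\nor{Y\cdot\nabla u(0)+\chi u(0)}{L^2}\le C\left(\sigma+\tau\theta^{1/2}+\tau\theta^{1/6}\right)\le C\tau\kappa .
\end{equation}

\emph{The value at time $\tau$.} At this time, put $w=\partial_ru+u/r$, so that $Y\cdot\nabla u+\chi u=\chi rw$. We have $\dv(r^{-1}\nabla r)=r^{-2}+O(1)$. Expanding the square and integrating by parts as in Hardy's inequality, we find
\[
\int\chi|w|^2=\int\chi|\partial_ru|^2+\int\left(\chi r^{-2}-\dv(\chi r^{-1}\nabla r)\right)|u|^2\le\int\chi|\nabla u|^2+C\kappa ,
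\]
by \eqref{ball} and \eqref{onA}. In particular $\int\chi|w|^2\le C$. We split $V(\tau)$ at $r=\tau+\sigma$ and apply \eqref{annulus} to the outer part:
\begin{align*}
V(\tau)&\le\frac{\tau+\sigma}2\int\chi\left(|\partial_tu|^2+|w|^2\right)+C\tau\Big(\int_{\tau+\sigma<r<3\tau}|\partial_tu|^2\Big)^{1/2}\\
&\le\tau\int\chi\left(e(\tau)-\tfrac16|u(\tau)|^6\right)+C\tau\kappa .
\end{align*}
When this is compared with \eqref{lower} and \eqref{initial}, the terms $\tau\int\chi e(\tau)$ cancel, and we are left with $\int\chi|u(\tau)|^6\le C\kappa$.
\end{proof}

\subsection{Proof of Theorem \ref{thmfinite}}

Let $e_n$ be the density $e$ associated with $u_n$. By \eqref{localenergy}, for each $\phi\in C^1(M)$ the functions $t\mapsto\int\phi e_n(t)$ are uniformly bounded and uniformly Lipschitz. By Ascoli's theorem and a diagonal argument, we may pass to a subsequence along which $e_n(t)\,dx$ converges weakly to a finite measure $\mu_t$ for \emph{every} $t\in I$.

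\begin{lemma}\label{lmisolated}
Let $0<\e<\e_0$ and $z_0=(t_0,x_0)\in I\times M$. There is a neighborhood $N$ of $z_0$ in $I\times M$ such that, for every compact $K\subset N\setminus\{z_0\}$,
\[
\ls\nor{u_n}{L^\infty L^6(K)}\le\e\qquad\text{and}\qquad\ls\nor{u_n}{L^4L^{12}(K)}\le C .
\]
The constant $C$ does not depend on $K$.
\end{lemma}

\begin{proof}
Write $r=d(x,x_0)$ and $\tau=|t-t_0|$. For $0<\eta\le\tau_0$, let
\[
N=\{(t,x)\in I\times M:\ r+\tau<\eta\},\qquad\theta_\eta=\mu_{t_0}(\{0<r\le4\eta\}).
\]
Then $\theta_\eta\to0$ as $\eta\to0$, and $\ls\int_{\sigma<r<4\eta}e_n(t_0)\le\theta_\eta$ for every $\sigma>0$.

Given $K$, take $\sigma\in(0,\eta)$ so small that $K$ avoids $\{\tau\le\sqrt\sigma,\ r\le2\sqrt\sigma\}$. On the part of $K$ where $r>\sigma+\tau$, we apply \eqref{annulus} with $\sigma'=4\eta$. On the rest of $K$, we necessarily have $\tau>\sqrt\sigma\ge\sigma$ and $r\le2\tau$, so Lemma \ref{lmvirial} applies, with $\sigma/\tau\le\sqrt\sigma$. Altogether,
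\[
\ls\nor{u_n}{L^\infty L^6(K)}^6\le C(\theta_\eta+\eta)^{1/6}+C\sqrt\sigma .
\]
Let $\sigma\to0$. The first estimate follows if $\eta$ is small enough, independently of $K$.

For small $\rho>0$, the set $K$ is covered by the following three compact subsets of $N\setminus\{z_0\}$:
\[
\{\pm(t-t_0)\ge\rho,\ r+\tau\le\eta-\rho\},\qquad\{\rho+\tau\le r\le\eta-\rho-\tau\}.
\]
By the triangle inequality, each of them is either empty or determined at time $t_0\pm\rho$ or $t_0$. By the first estimate, Lemma \ref{lmlocal} applies to each of them for large $n$. This gives the second estimate.
\end{proof}

To prove (i), cover $I\times M$ by finitely many of these neighborhoods $N_j$, taken with $\e=\e_0/2$, and let $S_0$ be the set of their centers $z_j$. A compact set disjoint from $S_0$ is a union of compact sets $K_j\subset N_j\setminus\{z_j\}$, one for each $j$. So (i) holds with $C_0=C\,\#S_0$.

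To prove (ii), take a second finite cover, now with a small parameter $\e'$, and let $S$ consist of $S_0$ and the new centers. Each point outside $S$ has a compact neighborhood $W$ with $\ls\nor{u_n}{L^\infty L^6(W)}\le\e'$. For a compact set $K$ disjoint from $S$, Lemma \ref{lmlions}, part (i) and \eqref{holder} give
\[
\ls\nor{\,|u_n|^5}{L^1L^2(K)}\le C(\e')^{2/3}C_0^4 .
\]
Since $C_0$ does not depend on $\e'$, the right-hand side is at most $\e$ for $\e'$ small, and we take $S_\e=S$. \qed

\subsection{Applications}

Suppose that the sequence in Theorem \ref{thmfinite} converges almost everywhere to $u$. By (i) and Fatou's lemma, $\nor{u}{L^4L^{12}(K)}\le C_0$ for every compact $K$ disjoint from $S_0$. Letting $K$ increase, we get $u\in L^4(I,L^{12})$. Since also $u\in L^\infty(I,L^6)$, we conclude that
\begin{equation}\label{limit}
u\in L^5(I,L^{10}).
\end{equation}

\begin{corollary}\label{corglobal}
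Strong solutions of \eqref{damped} exist for all $t\ge0$.
\end{corollary}

\begin{proof}
If $u$ has a finite maximal time $t_*$, apply \eqref{limit} to a subsequence of the translates $u(\cdot-1/n)$ on $I=[t_*/2,t_*]$. It shows that $u$ extends beyond $t_*$, which is absurd.
\end{proof}

\begin{corollary}\label{corweak}
Let $(u_n)$ be strong solutions of \eqref{damped} with bounded energy such that $u_n[0]\to0$ in $\E_{-1}$. Then $u_n[\cdot]\to0$ in $C([0,T],\E_{-1})$ for every $T>0$.
\end{corollary}

\begin{proof}
The maps $u_n[\cdot]$ are bounded in $\E$ and, by the equation, uniformly Lipschitz in $\E_{-1}$. By the theorems of Rellich and Ascoli, they form a relatively compact set in $C([0,T],\E_{-1})$. Let $u[\cdot]$ be the limit of a subsequence. By interpolation, $u_n\to u$ in $C([0,T],L^5)$ along this subsequence, so $u$ solves \eqref{damped} in the sense of distributions, with $u[0]=0$. By \eqref{limit}, $Pu\in L^1L^2$, so $u$ is a strong solution. Hence $u=0$.
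\end{proof}

\section{Control and stabilization}

From now on, Assumption \ref{hyp} holds and $\inf_\omega a>0$. In particular $\varphi\le C|a|$.

\subsection{Weak observability}

\begin{prop}\label{propobs}
Let $T>2T_0$, and let $(u_n)$ be strong solutions of \eqref{damped} with bounded energy. If
\[
u_n[0]\to0\ \text{ in }\E_{-1}\qquad\text{and}\qquad a\partial_tu_n\to0\ \text{ in }L^2([0,T]\times M),
\]
then $E(u_n)(0)\to0$.
\end{prop}

It is enough to prove this along a subsequence. By Corollary \ref{corweak}, $u_n[\cdot]\to0$ in $C([0,T],\E_{-1})$, so we may assume that Theorem \ref{thmfinite}(ii) holds on $[0,T]$. Introduce the half-waves
\[
z_n^\pm=\Lambda u_n\pm i\partial_tu_n,\qquad(\partial_t\pm i\Lambda)z_n^\pm=\pm if_n,\qquad f_n=-a^2\partial_tu_n-|u_n|^4u_n .
\]
They are bounded in $C([0,T],L^2)$ and tend to $0$ in $C([0,T],H^{-1})$. Multiplying \eqref{damped} by $\varphi^2\bar u_n$ gives
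\[
\int_0^T\!\!\int_M\varphi^2\left(|\nabla u_n|^2+|u_n|^2+|u_n|^6\right)\le\int_0^T\!\!\int_M\varphi^2|\partial_tu_n|^2+C\nor{u_n}{L^\infty L^2}\longrightarrow0 .
\]
As $[\varphi,\Lambda]$ is bounded on $L^2$, it follows that
\begin{equation}\label{unobserved}
\varphi z_n^\pm\to0\quad\text{in }L^2([0,T]\times M).
\end{equation}

Fix $0<L<T_{focus}-T_0$. Call a time $\tau\in(0,T-T_0)$ \emph{regular} if $\{\tau\}\times M$ meets none of the sets $S_{1/k}$, $k\ge1$. All but countably many times in this interval are regular. The following lemma is the only place where $T_{focus}$ plays a role.

\begin{lemma}\label{lmfree}
Let $\tau$ be regular, and let $v_n$ solve $Pv_n=0$ with $v_n[\tau]=u_n[\tau]$. Then $v_n\to0$ in $L^\infty([\tau-L,\tau],L^6)$.
\end{lemma}

\begin{proof}
The sequence $(v_n)$ is bounded in $C(\R,H^1)$ and tends to $0$ in $C(\R,L^2)$. Fix $(t_0,x_0)\in[\tau-L,\tau]\times M$ and a normal chart at $x_0$. By Lemma \ref{lmlions}, it suffices to find, for each $\e=1/k$, a neighborhood $W$ of $(t_0,x_0)$ such that
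\begin{equation}\label{goal}
\ls\nor{v_n}{L^\infty L^6(W)}\le C\e ,
\end{equation}
with $C$ independent of $\e$. Put $J=[\tau,\tau+T_0]$ and $S=S_\e\cap(J\times M)$.

\emph{Step 1: removing the rays that meet $S$.} If $(t,y)\in S$, then $t>\tau$ because $\tau$ is regular, and so $0<t-t_0\le L+T_0<T_{focus}$. Hence
\[
\Gamma=\bigcup_{(t,y)\in S}\left(F_{x_0,y,t-t_0}\cup(-F_{x_0,y,t-t_0})\right)
\]
is a compact subset of $S^*_{x_0}M=S^2$ of measure zero. Choose $m\in C^\infty(\R^3,[0,1])$, homogeneous of degree $0$ for $|\xi|\ge1$, equal to $1$ near $\Gamma$, and supported in the cone over a set of measure at most $\e^3$. Let $\psi$ be a cutoff with values in $[0,1]$, supported in the chart and equal to $1$ near $x_0$. Define
\[
B=\psi\,(1-m(D))\,\psi,\qquad B_\pm(t)=e^{\mp i(t-t_0)\Lambda}Be^{\pm i(t-t_0)\Lambda},
\]
and let $b$ be the principal symbol of $B$. No ray issued from $(t_0,x_0)$ with direction in $\pm\supp(1-m)$ meets $S$. By compactness, we can therefore take $\supp\psi$ so small that the compact set
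\[
Z=\left\{\left(t,\exp_x(\pm(t-t_0)\xi)\right):\ t\in J,\ (x,\xi)\in\supp b\subset S^*M\right\}
\]
is disjoint from $S$. The norms of $B$ and $B_\pm(t)$ on $L^2$ are bounded by a constant that depends only on the chart. Constants that depend on the choice of $S$ and $B$ are denoted by $C_B$.

\emph{Step 2: the other rays carry little energy.} Take $\chi\in C^\infty(\R\times M)$ equal to $1$ near $S$ and to $0$ near $Z$. By Proposition \ref{egorov}, the principal symbol of $B_\pm(t)\chi(t)$ vanishes for $t\in J$. These operators are thus uniformly bounded from $H^{-1}$ to $L^2$.

Let $\Omega_\rho$ be the open $\rho$-neighborhood of $S$ in $J\times M$, with $\rho$ so small that $\chi=1$ on it. Its projection on the time axis has measure at most $2\rho\,\#S$, and $|u_n|^4u_n$ is bounded in $L^\infty L^{6/5}\subset L^\infty H^{-1}$. Hence
\[
\nor{B_\pm(1_{\Omega_\rho}|u_n|^4u_n)}{L^1(J,L^2)}\le C_B\,\rho .
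\]
Theorem \ref{thmfinite}(ii) applies to the compact set $(J\times M)\setminus\Omega_\rho$, and $a^2\partial_tu_n\to0$ in $L^1L^2$. Letting $n\to\infty$ and then $\rho\to0$, we obtain
\[
\ls\nor{B_\pm f_n}{L^1(J,L^2)}\le C\e .
\]
The function $y_n(t)=B_\pm(t)z_n^\pm(t)$ solves $(\partial_t\pm i\Lambda)y_n=\pm iB_\pm f_n$. Moreover,
\[
\varphi y_n=B_\pm\varphi z_n^\pm+[\varphi,B_\pm]z_n^\pm\longrightarrow0\quad\text{in }L^2(J\times M),
\]
by \eqref{unobserved} and because the commutator has order $-1$. So \eqref{obshalf} gives
\begin{equation}\label{goodrays}
\ls\nor{B_\pm(\tau)z_n^\pm(\tau)}{L^2}\le C\e .
\end{equation}

\emph{Step 3: the $L^6$ estimate.} We have $2\Lambda v_n(t)=\sum_\pm e^{\mp i(t-\tau)\Lambda}z_n^\pm(\tau)$. Since $[B,\Lambda]$ is bounded on $L^2$, the commutator $[B,e^{is\Lambda}]$ has norm at most $C_B|s|$. It follows that
\[
\nor{B\Lambda v_n(t)}{L^2}\le\sum_\pm\nor{B_\pm(\tau)z_n^\pm(\tau)}{L^2}+C_B|t-t_0| .
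\]
Write $\psi^2v_n=\psi\,m(D)(\psi v_n)+Bv_n$. We estimate the first term by Lemma \ref{lmcone} and the second by the Sobolev inequality:
\[
\nor{\psi^2v_n(t)}{L^6}\le C\e\nor{v_n(t)}{H^1}+C\nor{B\Lambda v_n(t)}{L^2}+C_B\nor{v_n(t)}{L^2}.
\]
The last term tends to $0$ uniformly in $t$. With \eqref{goodrays}, this proves \eqref{goal} for $W=\{|t-t_0|<\e/C_B\}\times\{\psi=1\}$.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{propobs}]
Let $\tau$ be regular and let $I_\tau=[\tau-L,\tau]\cap[0,T]$. By Lemma \ref{lmfree}, \eqref{strichartz} and \eqref{holder}, $v_n\to0$ in $L^5(I_\tau,L^{10})$. Applying \eqref{strichartz} to $u_n-v_n$, we get, uniformly for $s\in I_\tau$,
\[
\nor{u_n}{L^5([s,\tau],L^{10})}\le o(1)+C\nor{u_n}{L^5([s,\tau],L^{10})}^5 .
\]
The left-hand side is continuous in $s$ and vanishes at $s=\tau$, so $u_n\to0$ in $L^5(I_\tau,L^{10})$. Since $T-T_0>T_0$, finitely many intervals $I_\tau$ cover $[0,T_0]$, and $u_n\to0$ in $L^5([0,T_0],L^{10})$. Finally, by \eqref{obs}, every strong solution of \eqref{damped} satisfies
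\begin{equation}\label{obsnl}
\nor{u[0]}{\E}\le C\left(\nor{a\partial_tu}{L^2([0,T_0]\times M)}+\nor{u}{L^5([0,T_0],L^{10})}^5\right).
\end{equation}
Thus $u_n[0]\to0$ in $\E$, and $E(u_n)(0)\to0$.
\end{proof}

\subsection{Stabilization}

\begin{proof}[Proof of Theorem \ref{thmstab}]
Solutions are global by Corollary \ref{corglobal}. Suppose first that $E(u)(0)\le\e_1$, with $\e_1>0$ small. Then \eqref{strichartz} and a continuity argument give $\nor{u}{L^5([0,T_0],L^{10})}\le CE(u)(0)^{1/2}$. By \eqref{obsnl} and \eqref{energy},
\[
E(u)(0)\le C\left(E(u)(0)-E(u)(T_0)\right)+CE(u)(0)^5 .
\]
We fix $\e_1$ so that the last term can be absorbed. Then $E(u)(T_0)\le(1-c)E(u)(0)$ for some fixed $c\in(0,1)$, and this inequality can be iterated.

As the energy is nonincreasing, it remains to find $T_1$ and $\delta$ such that $E(u)(T_1)\le\e_1$ for all the data allowed in the theorem. Their energy is at most some $R=R(R_0)$. Let $T=3T_0$, and suppose that no such $T_1$ and $\delta$ exist. Then for each integer $k\ge1$ there are solutions with energy at most $R$, with data arbitrarily small in $\E_{-1}$, and with $E(u)(kT)>\e_1$. By Corollary \ref{corweak}, one of them, say $u_k$, satisfies
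\[
\nor{u_k[t]}{\E_{-1}}\le1/k\qquad\text{for }0\le t\le kT .
\]
For some integer $0\le j_k<k$, it loses at most $R/k$ of its energy on $[j_kT,(j_k+1)T]$. By \eqref{energy}, the translates $u_k(j_kT+\cdot)$ satisfy the hypotheses of Proposition \ref{propobs}. But their initial energies exceed $\e_1$, a contradiction.
\end{proof}

\subsection{Controllability}

\subsubsection{Small data}

\begin{lemma}\label{lmsmall}
If $\nor{U}{\E}$ is small enough, there is $g\in C([0,T_0],L^2)$, supported in $[0,T_0]\times\supp\varphi$, for which \eqref{control} has a strong solution with $u[0]=U$ and $u[T_0]=0$.
\end{lemma}

\begin{proof}
This is the usual fixed point argument. For $u\in X=L^5([0,T_0],L^{10})$, define $p$ and $w$ by
\[
Pp=-|u|^4u,\quad p[T_0]=0,\qquad\qquad Pw=\mathcal G(U-p[0]),\quad w[0]=U-p[0].
\]
By Proposition \ref{propblr}, the function $\Phi(u)=p+w$ has state $U$ at time $0$ and state $0$ at time $T_0$. By \eqref{strichartz},
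\[
\nor{\Phi(u)}{X}\le C\left(\nor{U}{\E}+\nor{u}{X}^5\right),\qquad\nor{\Phi(u)-\Phi(\tilde u)}{X}\le C\left(\nor{u}{X}^4+\nor{\tilde u}{X}^4\right)\nor{u-\tilde u}{X}.
\]
For small $U$, the map $\Phi$ is a contraction of the closed ball of radius $2C\nor{U}{\E}$ in $X$. Its fixed point is the required solution, with $g=\mathcal G(U-p[0])$.
\end{proof}

\subsubsection{High frequency data}

\begin{proof}[Proof of Theorem \ref{thmcontrol}]
Apply Theorem \ref{thmstab} to the open set $\omega'$, with $a=\varphi$. It provides $\delta$ and $T_1$, depending only on $R_0$ and the geometry, such that the control $g=-\varphi^2\partial_tu$ brings any admissible state, in time $T_1$, into the ball where Lemma \ref{lmsmall} applies. Thus every admissible state can be driven to $0$ in time $T_1+T_0$, by a control in $L^\infty L^2$ supported over $\supp\varphi\subset\omega$.

Let $T=2(T_1+T_0)$ and write $U_1=(\tilde u_0,\tilde u_1)$. Let $(u,g)$ drive $U_0$ to $0$, and let $(\tilde u,\tilde g)$ drive $(\tilde u_0,-\tilde u_1)$ to $0$, both on $[0,T/2]$. For $T/2<t\le T$, set $u(t)=\tilde u(T-t)$ and $g(t)=\tilde g(T-t)$. Then $u$ is a strong solution of \eqref{control} on $[0,T]$ with $u[0]=U_0$ and $u[T]=U_1$. It is unique by the local theory.
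\end{proof}

\end{document}
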